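# Lattice characterization of analytic and quasianalytic wave front sets from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debrouwere and Vindas proved that the analytic and quasianalytic wave front sets of an (ultra)distribution are determined by sampling localized Fourier transforms on a lattice. We derive their theorem, with all six equivalent conditions and in both the Roumieu and Beurling versions, from a single inequality. The inequality follows from Poisson summation and a two-case pointwise estimate. Some of the original hypotheses turn out to be unnecessary. We also give a short proof of their companion theorem on Fourier–Lebesgue wave front sets.

## 1. The theorem

Write $e_\xi(x)=e^{2\pi i\xi\cdot x}$ and $\widehat u(\xi)=\langle u,e_{-\xi}\rangle$. Let $\Lambda\subset\mathbb R^d$ be a lattice, with covolume $|\Lambda|$ and dual lattice $\Lambda^*=\{\nu:\nu\cdot\mu\in\mathbb Z\text{ for all }\mu\in\Lambda\}$. The set $\Omega\subset\mathbb R^d$ is open, cones do not contain $0$, the index $p$ runs over $0,1,2,\dots$, and $0^0=1$.

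We treat two cases together. In the *smooth case*, $\mathcal E(\Omega)=C^\infty(\Omega)$. In the *$(M_p)$ case*, $(M_p)$ is a positive sequence with $M_0=1$ satisfying

- (M.1) $M_p^2\le M_{p-1}M_{p+1}$ for $p\ge1$,
- (M.2)′ $M_{p+1}\le AH^pM_p$ for some $A,H>0$,
- (M.3)′ $\sum_{p\ge1}M_{p-1}/M_p<\infty$,

and $\mathcal E(\Omega)=\mathcal E^{(M_p)}(\Omega)$ is the space of smooth functions for which all the seminorms
$$\sup_{x\in K,\ \alpha}\frac{|\partial^\alpha\phi(x)|}{h^{|\alpha|}M_{|\alpha|}}\qquad(K\subset\Omega\text{ compact},\ h>0)$$
are finite. In both cases $\mathcal D(\Omega)$ is the corresponding space of compactly supported test functions.

An *analytic cut-off sequence for $x_0$ in an open set $X$* is a bounded sequence $(\chi_p)$ in $\mathcal D(X)$, equal to $1$ on a fixed neighbourhood of $x_0$, with the following property. There is $C$ such that, for every continuous seminorm $s$ on $\mathcal E(\mathbb R^d)$ and a suitable $A_s$,
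$$s(\partial^\alpha\chi_p)\le A_s(Cp)^{|\alpha|}\qquad\text{whenever }|\alpha|\le p.$$

For $S\subset\mathbb R^d$ put
$$[u]_{p,S}=\sup_{\xi\in S}|\xi|^p|\widehat u(\xi)|.$$
Let $(N_p)$ be a positive sequence with $N_0=1$. We write $t_p\preceq N_p$ if $t_p\le AC^pN_p$ for all $p$, in one of two senses, fixed throughout:

- *Roumieu version:* for some $C>0$ and some $A$;
- *Beurling version:* for every $C>0$ and some $A=A_C$.

In either version, the property $t_p\preceq N_p$ is preserved under sums and under multiplication by $C_0a^p$, for constants $C_0,a>0$.

**Theorem A.** *Let $f\in\mathcal D'(\Omega)$, $x_0\in\Omega$, $\xi_0\ne0$ and $p!\preceq N_p$. Let $X\subset\Omega$ be open with*
$$X\cap(x_0+\Lambda^*)=\{x_0\}.\tag{1}$$
*The following conditions are equivalent. Each is required to hold for some open cone $\Gamma\ni\xi_0$.*

*(i) There is a bounded sequence $(f_p)$ in $\mathcal E'(X)$, equal to $f$ on a fixed neighbourhood of $x_0$, with $[f_p]_{p,\Gamma\cap\Lambda}\preceq N_p$.*

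*(ii) There is an analytic cut-off sequence $(\chi_p)$ for $x_0$ in $X$ with $[\chi_pf]_{p,\Gamma\cap\Lambda}\preceq N_p$.*

*(iii) There is an analytic cut-off sequence $(\chi_p)$ for $x_0$ in $\Omega$ with $[\chi_pf]_{p,\Gamma}\preceq N_p$.*

*(iv) There is a bounded sequence $(f_p)$ in $\mathcal E'(\Omega)$, equal to $f$ on a fixed neighbourhood of $x_0$, with $[f_p]_{p,\Gamma}\preceq N_p$.*

*If $(N_p)$ satisfies (M.1) and (M.3)′, they are also equivalent to each of the following.*

*(v) There is $\varphi\in\mathcal D(X)$, equal to $1$ near $x_0$, with $[\varphi f]_{p,\Gamma\cap\Lambda}\preceq N_p$.*

*(vi) There is $\varphi\in\mathcal D(X)$, equal to $1$ near $x_0$, with $[\varphi f]_{p,\Gamma}\preceq N_p$.*

Condition (iv) is the definition of $(x_0,\xi_0)\notin WF_{\{N_p\}}(f)$ in the Roumieu version, and of $(x_0,\xi_0)\notin WF_{(N_p)}(f)$ in the Beurling version. In [DV], conditions (v) and (vi) are written using $e^{N(t)}=\sup_pt^p/N_p$, for some (respectively every) $r>0$. The two forms agree because
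$$\sup_{\xi\in S}|\widehat u(\xi)|e^{N(r|\xi|)}=\sup_p\frac{r^p[u]_{p,S}}{N_p}.$$

Let $U$ be an open convex set with $U\cap\Lambda^*=\{0\}$, and take $X=\Omega\cap(x_0+U)$. Theorem A then gives the following results of Debrouwere and Vindas.

- The $(M_p)$ case is their general theorem [DV, Theorem 5.2].
- In the smooth case, the Roumieu version of (i)⇔(iv) with $N_p=p!$ is their characterization of the analytic wave front set [DV, Theorem 1.2].
- The equivalence (iv)⇔(v) with $N_p=M_p$ is [DV, Theorem 1.1]. Here $p!\preceq M_p$ in both versions: the sequence $M_{p-1}/M_p$ is nonincreasing and summable, so $pM_{p-1}/M_p\to0$.

## 2. Earlier work and what is new

Ruzhansky and Turunen [RT, Theorem 7.4] characterized the $C^\infty$ wave front set by Fourier coefficients. Maksimović, Pilipović, Sokoloski and Vindas [MPSV] gave another proof and treated Sobolev wave front sets. Johansson, Pilipović, Teofanov and Toft [J1, J2] obtained discrete descriptions of Fourier–Lebesgue wave front sets in non-quasianalytic settings.

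The analytic and quasianalytic theorem is due to Debrouwere and Vindas [DV], and theirs is the only proof I know. It has five parts.

1. A theory of Fourier series of periodic ultradistributions (their Section 3).
2. A first convolution estimate for (i)⇒(ii), omitted there as similar to [H, Lemma 8.4.4].
3. A second convolution estimate, with a second cut-off sequence, uniform over bounded sets of entire multipliers (their Lemmas 5.3 and 5.4).
4. A passage from lattice points to all frequencies by modulations.
5. A third convolution estimate for (iv)⇒(vi), using the auxiliary sequence $\min_qM_qN_{p-q}$ and a lemma of Roumieu.

**What is new** is that all five parts are replaced by the inequality
$$[(\chi*\rho)u]_{p,\Gamma'}\le C_0a^p\big([u]_{p,\Gamma\cap\Lambda}+[\rho]_{p,\mathbb R^d}\big).$$
Here $\chi$ is one fixed test function and $\rho$ is any probability measure with small support. The inequality passes directly from lattice samples to a full cone. The factor $\widehat\chi$ absorbs the growth of $\widehat u$, while the factor $\widehat\rho$ absorbs the power $|\xi|^p$. Thus the sequences $(M_p)$ and $(N_p)$ never have to be combined, and the quasianalytic and non-quasianalytic statements are just two choices of $\rho$.

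The proof also removes hypotheses. It uses neither convexity of $U$ nor (M.2)′ for $(N_p)$, and the equivalence of (i)–(iv) does not use (M.1) for $(N_p)$.

The ingredients are classical. Lemma 1 below is a local form of the Shannon sampling formula, which was applied to wave front sets with polynomial weights in [J1, Lemma 2.2]. The dichotomy in Lemma 2 is Hörmander's [H, Lemma 8.1.1]. Cut-offs built from repeated convolutions go back to Ehrenpreis and earlier work (see [H, §§1.3–1.4]), and [DV, Lemma 5.1] also convolves them with a fixed test function.

## 3. Standard facts

We use the following basic properties of the spaces; see [K, §§2, 4] for the $(M_p)$ case. The space $\mathcal E(\Omega)$ is a Fréchet algebra. Every ball supports a nonnegative test function of integral $1$; this is the Denjoy–Carleman theorem and needs only (M.1) and (M.3)′. Convolving with indicator functions of balls gives the usual cut-off functions.

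A *growth function* is a function of the form
$$w(t)=D(1+t)^\lambda\quad\text{(smooth case)},\qquad w(t)=D\sup_k\frac{(\lambda t)^k}{M_k}\quad\text{($(M_p)$ case)},$$
with $D,\lambda\ge1$. It is finite, nondecreasing and at least $1$. Put $\kappa(\eta)=(1+|\eta|)^{-d-1}$. For any lattice, $\sum_{\mu\in\Lambda}\kappa(\xi-\mu)$ is continuous and periodic in $\xi$, hence bounded. We need two elementary estimates.

**(G1)** *For each continuous seminorm $s$ on $\mathcal E(\Omega)$ there is a growth function $w$ with $s(e_\eta)\le w(|\eta|)$.*

This follows from $|\partial^\alpha e_\eta|\le(2\pi|\eta|)^{|\alpha|}$.

**(G2)** *For each test function $\chi$, growth function $w$ and $a\ge1$, there is $C$ with $w(a|\eta|)\,|\widehat\chi(\eta)|\le C\kappa(\eta)$.*

In the smooth case this is the rapid decay of $\widehat\chi$. In the $(M_p)$ case, integration by parts gives
$$|\eta|^k|\widehat\chi(\eta)|\le A_hh^kM_k\qquad\text{for all }h>0,\ k\ge0.\tag{2}$$
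By (M.2)′ we have $M_{k+d+1}\le A_1H_1^kM_k$. So (2) remains true, with other constants $A_h$, when $\widehat\chi$ is replaced by $\widehat\chi/\kappa$. Taking $h=1/(a\lambda)$ gives (G2).

## 4. The inequality

**Lemma 1.** *Let $K$ be compact with $K\cap(x_0+\Lambda^*)\subset\{x_0\}$. Let $B$ be a sufficiently small open ball centred at $x_0$. Then, for all $u\in\mathcal E'(\mathbb R^d)$ supported in $K$, all $\psi\in\mathcal D(B)$ and all $\xi\in\mathbb R^d$,*
$$\widehat{\psi u}(\xi)=|\Lambda|\sum_{\mu\in\Lambda}\widehat u(\mu)\,\widehat\psi(\xi-\mu).\tag{3}$$

*Proof.* The compact set $K$ has positive distance from the closed set $x_0+(\Lambda^*\setminus\{0\})$. Take the radius of $B$ smaller than this distance. Poisson's formula for the test function $g=\psi e_{-\xi}$ reads
$$\sum_{\nu\in\Lambda^*}g(\,\cdot-\nu)=|\Lambda|\sum_{\mu\in\Lambda}\widehat g(-\mu)\,e_{-\mu}.$$
The left side equals $g$ near $K$. The right side converges absolutely in $\mathcal E(\mathbb R^d)$, by (G1) and by (G2) applied to $g$. Apply $u$ to both sides and use $\widehat g(-\mu)=\widehat\psi(\xi-\mu)$. ∎

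**Lemma 2.** *For every open cone $\Gamma\ni\xi_0$ there are an open cone $\Gamma'\ni\xi_0$ and $a\ge1$ such that each pair $\xi\in\Gamma'$, $\eta\in\mathbb R^d$ satisfies at least one of:*

- *(near) $\eta\in\Gamma$ and $|\xi|\le a|\eta|$;*
- *(far) $|\xi|\le a|\xi-\eta|$ and $|\eta|\le a|\xi-\eta|$.*

*Proof.* Choose $c\in(0,\frac12]$ so small that the open cone
$$\Gamma'=\{\xi:\operatorname{dist}(\xi,\mathbb R^d\setminus\Gamma)>c|\xi|\}$$
contains $\xi_0$, and put $a=1+1/c$. If $|\xi-\eta|\le c|\xi|$, then (near) holds. Otherwise (far) holds. ∎

**Proposition 3.** *Let $K$ and $B=B(x_0,4\varepsilon)$ be as in Lemma 1, and let $\Gamma,\Gamma',a$ be as in Lemma 2. Fix $\chi\in\mathcal D(B(x_0,3\varepsilon))$ and a growth function $w$. There is a constant $C_0$ such that*
$$[(\chi*\rho)u]_{p,\Gamma'}\le C_0a^p\big([u]_{p,\Gamma\cap\Lambda}+[\rho]_{p,\mathbb R^d}\big)\tag{4}$$
*for every $p$, every probability measure $\rho$ supported in $B(0,\varepsilon)$, and every $u\in\mathcal E'(\mathbb R^d)$ supported in $K$ with $|\widehat u(\eta)|\le w(|\eta|)$.*

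*Proof.* Let $\xi\in\Gamma'$ and $\mu\in\Lambda$. Using $|\widehat\rho|\le1$ in the near case and $|\widehat u(\mu)|\le w(|\mu|)$ in the far case, we get
$$|\xi|^p\,|\widehat u(\mu)|\,|\widehat\rho(\xi-\mu)|\le\begin{cases}a^p\,[u]_{p,\Gamma\cap\Lambda}&\text{(near)},\\[2pt] a^p\,[\rho]_{p,\mathbb R^d}\;w(a|\xi-\mu|)&\text{(far)}.\end{cases}$$
Multiply by $|\Lambda|\,|\widehat\chi(\xi-\mu)|$ and sum over $\mu$. The function $\psi=\chi*\rho$ lies in $\mathcal D(B)$ and has $\widehat\psi=\widehat\chi\,\widehat\rho$, so by (3) the sum on the left is at least $|\xi|^p|\widehat{\psi u}(\xi)|$. Since $w\ge1$, we obtain (4) with
$$C_0=|\Lambda|\sup_\xi\sum_{\mu\in\Lambda}w(a|\xi-\mu|)\,|\widehat\chi(\xi-\mu)|.$$
This is finite by (G2). ∎

## 5. Proof of Theorem A

The implications (ii)⇒(i), (iii)⇒(iv) and (vi)⇒(v)⇒(i) are immediate: take $f_p=\chi_pf$ or $f_p=\varphi f$. It therefore suffices to assume (i) or (iv) and to prove (ii), (iii) and, under the additional hypothesis, (vi).

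**Applying the inequality.** By the Banach–Steinhaus theorem, the $f_p$ are all dominated by one continuous seminorm. Hence they are supported in one compact set $K$, with $K\subset X$ in case (i). By (G1), they satisfy $|\widehat{f_p}(\eta)|\le w(|\eta|)$ for one growth function $w$.

There is a lattice $L$ with
$$K\cap(x_0+L^*)\subset\{x_0\}\qquad\text{and}\qquad[f_p]_{p,\Gamma\cap L}\preceq N_p.$$
In case (i), take $L=\Lambda$ and use (1). In case (iv), take $L=\delta\mathbb Z^d$ with $\delta$ so small that $K\subset B(x_0,1/\delta)$.

Choose $B=B(x_0,4\varepsilon)\subset X$ so small that Lemma 1 holds for $K$ and $L$, and that $f_p=f$ on $B$ for all $p$. Fix $\chi\in\mathcal D(B(x_0,3\varepsilon))$ equal to $1$ on $B(x_0,2\varepsilon)$.

Let $\rho_p$ be any probability measures supported in $B(0,\varepsilon)$. Then $\chi*\rho_p\in\mathcal D(B)$ equals $1$ on $B(x_0,\varepsilon)$, and $(\chi*\rho_p)f=(\chi*\rho_p)f_p$. Inequality (4), for the lattice $L$ and $u=f_p$, gives
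$$[\rho_p]_{p,\mathbb R^d}\preceq N_p\quad\Longrightarrow\quad[(\chi*\rho_p)f]_{p,\Gamma'}\preceq N_p.\tag{5}$$
It remains to choose the measures.

**Proof of (ii) and (iii).** Take a probability density $\theta\in C_c^\infty(B(0,\varepsilon))$ and put $b=\sup_\eta|\eta||\widehat\theta(\eta)|$. Let $\rho_0$ be the Dirac measure at $0$. For $p\ge1$, let $\rho_p$ be the convolution of $p$ copies of $p^d\theta(p\,\cdot)$. It is supported in $B(0,\varepsilon)$, and
$$|\eta|^p|\widehat{\rho_p}(\eta)|=\big(|\eta|\,|\widehat\theta(\eta/p)|\big)^p\le(bp)^p\le(eb)^p\,p!\preceq N_p.$$
By (5), the functions $\chi_p=\chi*\rho_p$ satisfy $[\chi_pf]_{p,\Gamma'}\preceq N_p$.

They form an analytic cut-off sequence for $x_0$ in $X$. Indeed, their supports lie in the compact set $\operatorname{supp}\chi+\overline{B(0,\varepsilon)}\subset B$. For $|\alpha|\le p$, placing the derivatives of $\partial^\alpha$ on distinct factors of $\rho_p$ gives
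$$\|\partial^{\alpha+\beta}\chi_p\|_\infty\le(Cp)^{|\alpha|}\|\partial^\beta\chi\|_\infty\quad\text{for all }\beta,\qquad C=\max_j\|\partial_j\theta\|_{L^1}.$$
This is the required estimate, and the case $\alpha=0$ gives boundedness in $\mathcal D(X)$. So (ii) and (iii) both hold, with the cone $\Gamma'$.

**Proof of (vi).** If $(N_p)$ satisfies (M.1) and (M.3)′, there is a probability density $\rho\in\mathcal D^{(N_p)}(B(0,\varepsilon))$. Integration by parts, as in (2), gives $[\rho]_{p,\mathbb R^d}\preceq N_p$. Apply (5) with $\rho_p=\rho$ for all $p$. This gives (vi) with $\varphi=\chi*\rho$. ∎

**Remark.** Hypothesis (1) is sharp. If $X$ contains $x_0$ and $x_0+\nu$ with $0\ne\nu\in\Lambda^*$, take $f=f_p=\delta_{x_0}-\delta_{x_0+\nu}$. Then $\widehat f=0$ on $\Lambda$, so (i) holds, although $f$ is singular at $x_0$ in every direction.

The proofs in [DV] use that $x_0+U$ lies in a fundamental region of $\Lambda^*$. This is stronger than the stated hypothesis $U\cap\Lambda^*=\{0\}$, as $U=(-1,1)$ and $\Lambda=\mathbb Z$ show. Lemma 1 needs only the stated hypothesis.

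## 6. The Fourier–Lebesgue theorem

Lemmas 1 and 2 also give the companion result [DV, Theorem 4.1], with both directions proved at once. The argument adapts [J1, Lemmas 2.1 and 2.2] to general weights and to hypothesis (1). It avoids the inverse-closedness theorem, the bounded families of cut-offs and the gradient estimate used in [DV].

Let $\omega(\xi)=\omega_0(|\xi|)$ be subadditive, with $\omega_0$ nondecreasing and $\omega_0(0)=0$. Assume that
$$\int_{|\xi|>1}\frac{\omega(\xi)}{|\xi|^{d+1}}\,d\xi<\infty,\qquad\omega(\xi)\ge c_1\log(1+|\xi|)-c_2\quad\text{with }c_1>0.$$
We now use the Beurling–Björck spaces [B]. The algebra $\mathcal D_{(\omega)}$ consists of the $\phi\in C_c^\infty$ with $\|\phi\|_\lambda=\sup|\widehat\phi|e^{\lambda\omega}<\infty$ for all $\lambda>0$. It contains cut-off functions with arbitrarily small support. Its multipliers form the Fréchet space $\mathcal E_{(\omega)}$, with seminorms $\phi\mapsto\|\psi\phi\|_\lambda$ for $\psi\in\mathcal D_{(\omega)}$.

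In this setting, take the growth functions to be $De^{\lambda\omega_0(t)}$ with $D,\lambda\ge1$. Then (G1) holds because $\|\psi e_\eta\|_\lambda\le\|\psi\|_\lambda e^{\lambda\omega(\eta)}$. Property (G2) follows from $\omega_0(at)\le\lceil a\rceil\omega_0(t)$ and the logarithmic lower bound. So Lemma 1 holds with the same proof.

**Theorem B.** *Let $f\in\mathcal D'_{(\omega)}(\Omega)$ and $1\le q\le\infty$, and let $x_0,\xi_0,X$ be as in Theorem A. Let $v\ge0$ be measurable, with $v(\xi)\le Cv(\eta)e^{\lambda\omega(\xi-\eta)}$ for some $C,\lambda>0$ and all $\xi,\eta$. The following are equivalent.*

*(a) There are an open cone $\Gamma\ni\xi_0$ and $\varphi\in\mathcal D_{(\omega)}(X)$ with $\varphi(x_0)\neq0$ and $v\,\widehat{\varphi f}\in\ell^q(\Gamma\cap\Lambda)$.*

*(b) There are an open cone $\Gamma\ni\xi_0$ and $\varphi\in\mathcal D_{(\omega)}(\Omega)$ with $\varphi(x_0)\neq0$ and $v\,\widehat{\varphi f}\in L^q(\Gamma)$.*

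*Proof.* Associate the measure $|\Lambda|\sum_{\mu\in\Lambda}\delta_\mu$ with (a), and Lebesgue measure with (b). Assume one of the conditions. Call its measure $m$ and the other measure $m'$. Put $u=\varphi f$, so that $F=1_\Gamma\,v\,|\widehat u|\in L^q(m)$.

Take $\chi\in\mathcal D_{(\omega)}(X)$ with $\chi(x_0)\ne0$, supported in a sufficiently small ball about $x_0$. Then
$$\widehat{\chi u}(\xi)=\int\widehat u(\eta)\,\widehat\chi(\xi-\eta)\,dm(\eta).$$
This is Lemma 1 in case (a), and the usual convolution formula in case (b).

Choose one growth function $w$ such that
$$v(\xi)\le v(\eta)\,w(|\xi-\eta|),\qquad v(\xi)\le\kappa(\xi)\,w(|\xi|),\qquad|\widehat u(\eta)|\le w(|\eta|).$$
Let $\xi\in\Gamma'$. Use the first bound in the near case of Lemma 2, and the other two in the far case. In both cases,
$$v(\xi)\,|\widehat u(\eta)|\le w(a|\xi-\eta|)^2\,\big(F(\eta)+\kappa(\xi)\big).$$
Since $w^2$ is a growth function, (G2) gives
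$$v(\xi)\,|\widehat{\chi u}(\xi)|\le C'\int\kappa(\xi-\eta)F(\eta)\,dm(\eta)+C'\kappa(\xi)\qquad(\xi\in\Gamma').$$
Both $\int\kappa(\xi-\eta)\,dm(\eta)$ and $\int\kappa(\xi-\eta)\,dm'(\xi)$ are uniformly bounded. By Schur's test (Hölder's inequality and Tonelli's theorem), the first term on the right lies in $L^q(m')$. So does $\kappa$. Hence the other condition holds, with the cone $\Gamma'$ and the cut-off $\chi\varphi$. ∎

## References

[B] G. Björck, *Linear partial differential operators and generalized distributions*, Ark. Mat. 6 (1966), 351–407.

[DV] A. Debrouwere and J. Vindas, *Discrete characterizations of wave front sets of Fourier–Lebesgue and quasianalytic type*, J. Math. Anal. Appl. 438 (2016), 889–908. References here are to the arXiv version, 1509.03276.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[J1] K. Johansson, S. Pilipović, N. Teofanov and J. Toft, *Discrete wave-front sets of Fourier Lebesgue and modulation space types*, arXiv:0909.1237. See also their *Gabor pairs, and a discrete approach to wave-front sets*, Monatsh. Math. 166 (2012), 181–199.

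[J2] K. Johansson, S. Pilipović, N. Teofanov and J. Toft, *Micro-local analysis in some spaces of ultradistributions*, Publ. Inst. Math. (Beograd) (N.S.) 92 (2012), 1–24.

[K] H. Komatsu, *Ultradistributions I. Structure theorems and a characterization*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 20 (1973), 25–105.

[MPSV] S. Maksimović, S. Pilipović, P. Sokoloski and J. Vindas, *Wave fronts via Fourier series coefficients*, Publ. Inst. Math. (Beograd) (N.S.) 97 (2015), 1–10.

[RT] M. Ruzhansky and V. Turunen, *Quantization of pseudo-differential operators on the torus*, J. Fourier Anal. Appl. 16 (2010), 943–982.
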